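\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\rm(\arabic*)}
\usepackage{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\inv}{^{-1}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\impl}{\ensuremath{\Rightarrow}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}{Theorem}
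\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Localisation and finiteness over graded rings]{Non-commutative
  localisation and finite domination over $\bN$-graded and strongly
  $\bZ^{n}$-graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $P$ be an $\bN$-graded ring. If $P$ is the non-negative part of
  a strongly $\bZ$-graded ring then, by a theorem of
  \textsc{H\"uttemann}, finite domination over~$P_{0}$ is detected by
  a non-commutative localisation of~$P$, and also by a
  \textsc{Novikov} ring. We replace the strong grading by a weaker
  condition, show that this condition is necessary for the
  \textsc{Novikov} form of the theorem, and refine the conclusion to
  type~$\FP_{m}$ for every~$m$. For a strongly $\bZ^{n}$-graded ring
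  we prove that $n$ localisations suffice over the positive orthant
  and $n+1$ over the whole ring; both numbers are optimal. For crossed
  products by a finitely generated group, one localisation always
  detects type~$\FP_{m}$ for all~$m$ if and only if the group is
  virtually free.
\end{abstract}

\keywords{Non-commutative localisation, finite domination, type
  $\FP_{m}$, graded ring, Novikov homology, Fredholm map.}

\subjclass[2020]{16W50, 16S85, 18G35, 55U15}

\maketitle

\tableofcontents

\part*{Introduction}

\subsection*{Finite domination and type $\FP_{m}$}

A bounded complex of projective modules over a ring~$A$ is
\textit{$A$-finitely dominated} if its identity map factors, up to
homotopy, through a bounded complex of finitely generated free
modules. This condition can be studied one degree at a time. A bounded
below complex is \textit{of type~$\FP_{m}$} if it is quasi-isomorphic
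to a bounded below complex of projective modules which are finitely
generated in degrees~$\leq m$, and \textit{of type~$\FP_{\infty}$} if
this holds for all $m \in \bZ$. For bounded complexes of projective
modules, type~$\FP_{\infty}$ is the same as finite domination. A
complex is \textit{$m$-acyclic} if its homology vanishes in
degrees~$\leq m$.

\subsection*{Non-commutative localisation}

By a \textit{$P$-ring} we mean a ring~$S$ together with a homomorphism
$P \to S$. It \textit{inverts} a map~$\tau$ of finitely generated
projective $P$-modules if $\tau \otimes_{P} S$ is bijective. For any
set~$\Sigma$ of such maps there is an initial $P$-ring $\Sigma\inv P$
inverting all members of~$\Sigma$ \cite[Theorem~4.1]{Schofield}; rings
of this form are the \textit{(non-commutative) localisations} of~$P$.

Now fix a ring homomorphism $A \to P$. We say that a family $(S_{i})$
of $P$-rings \textit{detects finiteness over~$A$} if, for every
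$m \in \bZ$ and every complex~$C$ of type~$\FP_{m}$ over~$P$,
\[
  C \text{ is of type $\FP_{m}$ over } A
  \iff
  C \Lotimes_{P} S_{i} \text{ is $m$-acyclic for all } i \ .
\]
The family \textit{detects finite domination} if it has the following
weaker property: a bounded complex~$C$ of finitely generated
projective $P$-modules is of type~$\FP_{\infty}$ over~$A$ if and only
if all the complexes $C \otimes_{P} S_{i}$ are contractible.

\subsection*{Detecting finite domination over graded rings}

For a $\bZ$-graded ring~$Q$ let
\[
  \widehat Q = \prod_{k \leq 0} Q_{k} \oplus \bigoplus_{k>0} Q_{k}
\]
be its \textsc{Novikov} ring, written $Q_{*}(\!(t\inv)\!)$
in~\cite{H}. A group-graded ring~$R$ is \textit{strongly graded} if
$R_{g} R_{h} = R_{gh}$ for all $g$ and~$h$ \cite{Dade}. The result we
set out to improve is due to \textsc{Ranicki} for polynomial rings
\cite[Proposition~10.11]{Ranicki}, and to \textsc{H\"uttemann} in
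general.

\begin{theorem*}[{\cite[\S8 and \S10]{H}}]
  Let $R$ be strongly $\bZ$-graded, and let
  $P = \bigoplus_{k \geq 0} R_{k}$. Finite domination over~$R_{0}$ is
  detected by a localisation $\Omega_{+}\inv P$ of~$P$, and also by
  the ring~$\widehat R$.
\end{theorem*}

For complexes over all of~$R$, \textsc{H\"uttemann} and
\textsc{Steers} have a criterion involving two \textsc{Novikov} rings
if $R$ is strongly $\bZ$-graded~\cite{HS1}, and eight if $R$ is
strongly $\bZ^{2}$-graded~\cite{HS2}. In rank $n \geq 3$ the results
known to us concern \textsc{Laurent} polynomial rings and group rings
\cite{HQ1,HQ2,Schuetz}. Over twisted \textsc{Laurent} polynomial rings
in one variable, the \textsc{Novikov} criterion for type~$\FP_{m}$ is
known as \textsc{Sikorav}'s theorem; see \cite[Theorem~5]{HK} and
\cite[Proposition~3.8]{Fisher}.

\subsection*{Content of the paper}

Call a map of finitely generated projective $P$-modules
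\textsc{Fredholm} if its mapping cone is of type~$\FP_{\infty}$
over~$A$, and let $\Omega$ be the set of these maps. If $P$ is
$\bN$-graded and $A = P_{0}$, a \textit{parameter} for~$P$ is a
homogeneous map of finitely generated graded projective modules which
is bijective in all large degrees, and whose cokernel has
$P/P_{>0}$ as a graded quotient.

\begin{maintheorem}
  \label{thm:A}
  Let $P$ be an $\bN$-graded ring whose components are of
  type~$\FP_{\infty}$ as right $P_{0}$-modules. If $P$ has a
  parameter~$\sigma$, then each of the rings $\Omega\inv P$ and
  $\widehat{\sigma\inv P}$ detects finiteness over~$P_{0}$.
  Conversely, if $\widehat{\Sigma\inv P}$ detects finiteness
  over~$P_{0}$ for some set~$\Sigma$ of homogeneous maps, then $P$ has
  a parameter.
\end{maintheorem}

The theorem of~\cite{H} is the case where $\sigma$ is the inclusion
$P_{>0} \to P$ and $R$ is strongly graded; then $\sigma\inv P = R$ and
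$\Omega\inv P = \Omega_{+}\inv P$. Theorem~\ref{thm:A} applies as well
to free algebras, to path algebras of finite quivers, and to rings
like $A[x,y]/(xy)$, all with arbitrary coefficients. We also show that
the two localisations $\Omega_{+}\inv P$ and $\Omega_{+}\inv R$
of~\cite{H} always agree, which was proved there in the presence of a
homogeneous unit of positive degree.

\begin{maintheorem}
  \label{thm:B}
  Let $R$ be strongly $\bZ^{n}$-graded, and let
  $P = \bigoplus_{g \in M} R_{g}$ for a submonoid
  $M \subseteq \bZ^{n}$. Suppose that $M$ is a finite union of
  translates of $\bN v_{1} + \dots + \bN v_{r}$, with non-zero
  $v_{i} \in M$. Then finiteness over~$R_{0}$ is detected by a family
  of $r$~localisations of~$P$, and also by a family of
  $r$~\textsc{Novikov} rings.

  In particular, $n$ localisations suffice for $M = \bN^{n}$, and
  $n+1$ suffice for $M = \bZ^{n}$. In both cases there are rings~$R$
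  for which no smaller family of localisations detects finite
  domination.
\end{maintheorem}

Thus the results of \cite{H} extend to every rank, and for
$M = \bZ^{2}$ three \textsc{Novikov} rings can be used instead of
eight. (For bounded complexes over an ordinary \textsc{Laurent}
polynomial ring, the \textsc{Novikov} statement is close to what one
obtains by combining \cite{HQ1} with~\cite{Schuetz}.) Both theorems
rest on a criterion which does not involve a grading.

\begin{maintheorem}
  \label{thm:C}
  Let $A \to P$ be any ring homomorphism. Some localisation of~$P$
  detects finiteness over~$A$ if and only if every $P$-module which is
  finitely generated over~$A$ is a quotient of the cokernel of a
  \textsc{Fredholm} map. The localisation is then~$\Omega\inv P$.
\end{maintheorem}

As a further application we show that, among finitely generated
groups, the virtually free ones are exactly those for which one
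localisation detects finiteness over every crossed product.

In place of the mapping tori and proto-contractions of~\cite{H} we
remove homology modules one at a time, using two-term complexes. This
is in the spirit of the work of \textsc{Neeman} and
\textsc{Ranicki}~\cite{NR} and of \textsc{Bondarko} and
\textsc{Sosnilo}~\cite{BS}, who relate localisations to the
triangulated categories generated by such complexes. Testing finite
generation with direct products goes back to \textsc{Bieri} and
\textsc{Eckmann}~\cite{BE} and \textsc{Brown}~\cite{Brown}. The use of
monic matrices is modelled on~\cite{Ranicki}, and the induction over
the variables in~\S\ref{sec:rank} on~\cite{HQ1}. For a free algebra
over a field, the ring $\Omega\inv P$ and its relation to the
\textsc{Leavitt} algebra were studied by \textsc{Ara},
\textsc{Goodearl} and \textsc{Pardo}~\cite{AGP}; see~\cite{AB} for
related results on path algebras.

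\subsection*{Organisation of the paper}

Part~1 deals with arbitrary ring homomorphisms and contains
Theorem~\ref{thm:C}. Part~2 is devoted to Theorem~\ref{thm:A}, and
Part~3 to Theorem~\ref{thm:B} and to crossed products. Sections are
numbered consecutively across the parts.

\subsection*{Conventions}

Rings and their homomorphisms are unital, and ``module'' means right
module. All chain complexes are bounded below. The cone of a module
map sits in degrees $1$ and~$0$, and $X[s]_{j} = X_{j-s}$. A
homogeneous map has degree~$0$ unless another degree is specified. We
write $\tau^{\ell}$ for the direct sum of $\ell$~copies of a
map~$\tau$, and we have $0 \in \bN$.

\part{Finiteness conditions and \textsc{Fredholm} localisation}

\section{Complexes of type $\FP_{m}$}

The following facts will be used throughout.

\begin{lemma}
  \label{lem:FP}
  Let $C$ be a complex of modules over a ring~$K$.
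  \begin{enumerate}
  \item If $C$ is $(s-1)$-acyclic, then it is quasi-isomorphic to a
    complex of projective modules concentrated in degrees~$\geq s$.
    In this case $H_{s}(C \Lotimes_{K} Y) = H_{s}(C) \otimes_{K} Y$
    for every left module~$Y$, and $C$ is of type~$\FP_{s}$ if and
    only if $H_{s}(C)$ is finitely generated.
  \item Type~$\FP_{m}$ is preserved by extensions and direct summands
    in the derived category. If $X \to C \to C' \to X[1]$ is a
    distinguished triangle with $X$ of type~$\FP_{\infty}$, then $C$
    is of type~$\FP_{m}$ if and only if $C'$ is.
  \item Let $K' \to K$ be a ring homomorphism making $K$ a $K'$-module
    of type~$\FP_{\infty}$. If $C$ is of type~$\FP_{m}$ over~$K$, then
    it is so over~$K'$.
  \item Let $S$ be a $K$-ring. If $C \Lotimes_{K} S$ is $m$-acyclic,
    then so is $C \Lotimes_{K} Y$ for every left $S$-module~$Y$.
  \item A bounded complex of projective modules is finitely dominated
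    if and only if it is of type~$\FP_{\infty}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Statements (1) and~(2) are standard; see \cite[\S2]{Illusie}, where
  complexes of type~$\FP_{m}$ are called $(-m)$-pseudo-coherent. For
  (3), assume that $C$ consists of projective modules, finitely
  generated in degrees~$\leq m$. By~(2) the subcomplex~$C_{\leq m}$ is
  of type~$\FP_{\infty}$ over~$K'$, and the quotient is $m$-acyclic.
  For~(4), apply~(1) to the $S$-module complex $C \Lotimes_{K} S$.

  As to~(5), let $C$ be concentrated in degrees~$\leq m$ and of
  type~$\FP_{m}$. There is a homotopy equivalence $C \to D$ with $D$
  projective and finitely generated in degrees~$\leq m$. It takes
  values in~$D_{\leq m}$, so $C$ is finitely dominated. The converse
  follows from~(2).
\end{proof}

If $X$ is a bounded complex of finitely generated projective modules,
then $X \oplus X[1]$ is homotopy equivalent to a bounded complex of
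finitely generated free modules. So it makes no difference whether
detection of finite domination is formulated with projective modules,
as here, or with free modules, as in~\cite{H}.

\section{Modules and localisations}

\subsection*{Local modules}

Let $\Sigma$ be a set of maps between finitely generated projective
$K$-modules. A left $K$-module~$Y$ is \textit{$\Sigma$-local} if
$\tau \otimes_{K} Y$ is bijective for all $\tau \in \Sigma$. This
class of modules is closed under kernels, direct sums and filtered
colimits. For $F$ finitely generated projective we have
$F \otimes_{K} \End_{\bZ}(Y) = \Hom_{\bZ}(Y, F \otimes_{K} Y)$. Hence
$Y$ is $\Sigma$-local if and only if the $K$-ring $\End_{\bZ}(Y)$
inverts~$\Sigma$, that is, \textit{if and only if the action of~$K$
  on~$Y$ extends to $\Sigma\inv K$}.

\subsection*{Graded localisations}

Represent the source and target of $\tau \in \Sigma$ by idempotent
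matrices $e$ and~$e'$. The ring $\Sigma\inv K$ is obtained by
adjoining, for each~$\tau$, the entries of a matrix~$\tau'$ with
$\tau'\tau = e$, $\tau\tau' = e'$ and $\tau' = e\tau' e'$. If $K$ is
$\bZ$-graded and $\Sigma$ consists of homogeneous maps between graded
modules, these relations are homogeneous. Then $\Sigma\inv K$ is
$\bZ$-graded, and the canonical map to any graded $K$-ring
inverting~$\Sigma$ preserves degrees.

\subsection*{Modules which vanish after localisation}

The next proof uses the form of \textsc{Cramer}'s rule familiar from
the theory of localisation, cf.~\cite[Chapter~4]{Schofield}.

\begin{lemma}
  \label{lem:cramer}
  Let $S$ be a $K$-ring, and let $N$ be a finitely generated
  $K$-module with $N \otimes_{K} S = 0$.
  \begin{enumerate}
  \item The module $N$ is a quotient of the cokernel of a map
    $d \colon F \to G$ of finitely generated free modules such that
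    $d \otimes S$ has a right inverse.
  \item If $S = \Sigma\inv K$, then $N$ is a quotient of the cokernel
    of a map~$\rho$ of finitely generated projective modules which is
    inverted by~$S$. If $K$ and~$N$ are graded and $\Sigma$ consists
    of homogeneous maps, then $\rho$ and the quotient map can be
    chosen homogeneous.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Choose a surjection $G \to N$ with $G$ finitely generated free.
  Its kernel generates $G \otimes S$ over~$S$, and finitely many
  elements of the kernel suffice. These define~$d$.

  (2) Call a map $F \otimes S \to G \otimes S$ \textit{rational} if it
  has the form $\alpha \tau\inv \beta$, where $\alpha$, $\beta$
  and~$\tau$ are induced from maps of finitely generated projective
  $K$-modules. Sums of rational maps are rational (use
  $\tau_{1} \oplus \tau_{2}$), and so are composites, since
  \[
    \alpha_{1} \tau_{1}\inv \beta_{1} \alpha_{2} \tau_{2}\inv \beta_{2}
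    = \begin{pmatrix} \alpha_{1} & 0 \end{pmatrix}
    \begin{pmatrix} \tau_{1} & -\beta_{1}\alpha_{2} \\ 0 & \tau_{2}
    \end{pmatrix}\inv
    \begin{pmatrix} 0 \\ \beta_{2} \end{pmatrix} \ .
  \]
  The rational elements of~$S$ therefore form a $K$-subring. It
  inverts~$\Sigma$, so it equals~$S$ by the universal property.
  Consequently all matrices over~$S$ are rational.

  Take $d$ as in~(1), and write a right inverse of $d \otimes S$ as
  $\alpha \tau\inv \beta$, with $\tau \colon U \to W$. The map
  \[
    \rho = \begin{pmatrix} \tau & \beta \\ d\alpha & 0 \end{pmatrix}
    \colon U \oplus G \longrightarrow W \oplus G
  \]
  is invertible over~$S$, because $\tau$ and the \textsc{Schur}
  complement $-d \alpha \tau\inv \beta = -1$ are. The surjection
  $W \oplus G \to G \to N$ vanishes on the image of~$\rho$.

  In the graded case run the same argument with graded modules and
  homogeneous maps, regarding a homogeneous element of~$S$ as a map
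  between shifted copies of~$S$. The subring to be considered is the
  one spanned by the homogeneous rational elements.
\end{proof}

\section{\textsc{Fredholm} maps}

We fix an arbitrary ring homomorphism $A \to P$, and recall that
$\Omega$ denotes the set of \textsc{Fredholm} maps (between modules
taken from a fixed set of representatives).

\begin{definition}
  A subset $\Sigma \subseteq \Omega$ is \textit{ample} if every
  $P$-module which is finitely generated over~$A$ is a quotient of
  $\coker \tau$ for some $\tau \in \Sigma$. A $P$-ring~$S$ is
  \textit{conservative} if every finitely generated $P$-module~$N$
  with $N \otimes_{P} S = 0$ is finitely generated over~$A$.
\end{definition}

\begin{lemma}
  \label{lem:conservative}
  The $P$-ring $\Omega\inv P$ is conservative.
\end{lemma}

\begin{proof}
  Let $I$ be a set, and let $Y$ be the cokernel of the natural map of
  left $P$-modules $P \otimes_{A} A^{I} \to P^{I}$. We claim that $Y$
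  is $\Omega$-local. Choose a resolution $E \to A^{I}$ by free left
  $A$-modules, and let $\tilde Y$ be the cone of
  $P \otimes_{A} E \to P^{I}$, so that $H_{0}(\tilde Y) = Y$. If
  $X = \cone(\tau)$ with $\tau \in \Omega$, then
  $X \otimes_{P} \tilde Y$ is the cone of the natural map
  \[
    X \otimes_{A} E \longrightarrow X^{I} \ .
  \]
  This map is a quasi-isomorphism. Indeed, both sides preserve
  quasi-isomorphisms of $A$-module complexes. For any~$m$ we may thus
  replace $X$ by a complex~$D$ of projective $A$-modules, finitely
  generated in degrees~$\leq m$. Then
  $D \otimes_{A} E \simeq D \otimes_{A} A^{I}$, and
  $D \otimes_{A} A^{I} \to D^{I}$ is bijective in degrees~$\leq m$.
  Hence $\tau \otimes \tilde Y$ is a quasi-isomorphism. As source and
  target of~$\tau$ are flat, the map induced on~$H_{0}$ is
  $\tau \otimes Y$, and the claim follows.

  Now let $N$ be finitely generated with
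  $N \otimes_{P} \Omega\inv P = 0$. Since $Y$ is a left
  $\Omega\inv P$-module we have $N \otimes_{P} Y = 0$. So the first of
  the maps
  \[
    N \otimes_{A} A^{I} \longrightarrow N \otimes_{P} P^{I}
    \longrightarrow N^{I}
  \]
  is onto; the second is onto as $N$ is finitely generated. Take
  $I = N$, and write the family $(x)_{x \in N}$ as the image of a
  finite sum $\sum_{k} x_{k} \otimes a_{k}$. The elements~$x_{k}$
  generate $N$ over~$A$.
\end{proof}

\begin{proposition}
  \label{prop:devissage}
  Let $\Sigma \subseteq \Omega$ be ample, let $S$ be a $P$-ring
  inverting~$\Sigma$, and let $C$ be a complex of $P$-modules.
  \begin{enumerate}
  \item If $C$ is of type~$\FP_{m}$ over~$A$, then $C \Lotimes_{P} S$
    is $m$-acyclic.
  \item If $S$ is conservative, $C$ is of type~$\FP_{m}$ over~$P$, and
    $C \Lotimes_{P} S$ is $m$-acyclic, then $C$ is of type~$\FP_{m}$
    over~$A$.
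  \end{enumerate}
\end{proposition}

\begin{proof}
  We prove both statements for $(s-1)$-acyclic complexes, by downward
  induction on~$s$. For $s > m$ they follow from
  Lemma~\ref{lem:FP}~(1). Let $s \leq m$; we may assume $C_{j} = 0$
  for $j < s$.

  The module $N = H_{s}(C)$ is finitely generated over~$A$. In
  case~(1) this is Lemma~\ref{lem:FP}~(1). In case~(2) the same lemma
  shows that $N$ is finitely generated over~$P$ and that
  $N \otimes_{P} S = 0$, and $S$ is conservative. So there are a map
  $\tau \colon F \to G$ in~$\Sigma$ and a surjection $G \to N$
  vanishing on~$\tau(F)$. Lift the surjection to
  $g \colon G \to C_{s}$. Then $g\tau$ takes values in the boundaries,
  and hence lifts to $F \to C_{s+1}$. We obtain a chain map
  \[
    X = \cone(\tau)[s] \longrightarrow C
  \]
  which is onto on~$H_{s}$, so its cone~$C'$ is $s$-acyclic.

  The complex~$X$ is of type~$\FP_{\infty}$ over both $A$ and~$P$, and
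  $X \otimes_{P} S$ is acyclic. Therefore each hypothesis and each
  conclusion of the proposition holds for~$C$ if and only if it holds
  for~$C'$, and the induction hypothesis applies to~$C'$.
\end{proof}

\begin{theorem}
  \label{thm:criterion}
  For a ring homomorphism $A \to P$ the following are equivalent:
  \begin{enumerate}
  \item The set $\Omega$ is ample.
  \item The ring $\Omega\inv P$ detects finiteness over~$A$.
  \item Some localisation $\Sigma\inv P$ detects finiteness over~$A$.
  \end{enumerate}
  Any localisation as in~{\rm(3)} is isomorphic to $\Omega\inv P$ as a
  $P$-ring.
\end{theorem}

\begin{proof}
  (1) \impl~(2) follows from Lemma~\ref{lem:conservative} and
  Proposition~\ref{prop:devissage}, and (2) \impl~(3) is trivial.

  (3) \impl~(1): Applying the hypothesis to two-term complexes, we see
  that the maps inverted by $\Sigma\inv P$ are exactly the
  \textsc{Fredholm} maps. This proves the final assertion. A
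  $P$-module~$N$ which is finitely generated over~$A$ is of
  type~$\FP_{0}$ over both rings, so
  $N \otimes_{P} \Sigma\inv P = 0$. By Lemma~\ref{lem:cramer}~(2) it
  is a quotient of the cokernel of a \textsc{Fredholm} map.
\end{proof}

This proves Theorem~\ref{thm:C}.

\begin{theorem}[Universal property of $\Omega\inv P$]
  \label{thm:universal}
  Suppose that $\Sigma \subseteq \Omega$ is ample. Then
  $\Sigma\inv P = \Omega\inv P$. This ring is initial among the
  $P$-rings~$S$ such that $C \otimes_{P} S$ is contractible for every
  bounded complex~$C$ of finitely generated projective $P$-modules
  which is of type~$\FP_{\infty}$ over~$A$.
\end{theorem}

\begin{proof}
  A $P$-ring with the stated property inverts~$\Omega$, and
  hence~$\Sigma$. A $P$-ring inverting~$\Sigma$ has the stated
  property by Proposition~\ref{prop:devissage}~(1).
\end{proof}

\part{$\bN$-graded rings}

In this part $P = \bigoplus_{n \geq 0} P_{n}$ is an $\bN$-graded ring
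and $A = P_{0}$. \textit{We assume that each $P_{n}$ is of
  type~$\FP_{\infty}$ as a right $A$-module}; this is the case, for
instance, if each $P_{n}$ is finitely generated projective. The
components of any finitely generated graded projective $P$-module are
then of type~$\FP_{\infty}$ over~$A$ as well.

\section{Parameters and monic maps}

\begin{definition}
  A \textit{parameter} for~$P$ is a homogeneous map
  $\sigma \colon F \to G$ of finitely generated graded projective
  $P$-modules such that $F_{n} \to G_{n}$ is bijective for $n \gg 0$,
  and such that there is a homogeneous surjection
  $\coker \sigma \to P/P_{>0} = A$. A map is \textit{monic} (with
  respect to~$\sigma$) if it has the form
  \[
    \sigma^{\ell} - \lambda \colon F^{\ell} \longrightarrow G^{\ell} \ ,
  \]
  where $\lambda$ is a sum of homogeneous maps of negative degree.
\end{definition}

\begin{example}
  \label{ex:parameters}
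  (1) Let $V$ be an $A$-bimodule which is finitely generated
  projective on the right, and let
  $P = \bigoplus_{n} V^{\otimes_{A} n}$ be its tensor ring. The
  inclusion $\sigma$ of $V \otimes_{A} P = P_{>0}$ into~$P$ is a
  parameter. This covers path algebras of finite quivers, and the free
  algebra $A \langle x_{1}, \dots, x_{r} \rangle$. For the latter,
  $\sigma\inv P$ is the \textsc{Leavitt} algebra obtained by adjoining
  elements~$y_{i}$ of degree~$-1$ with $y_{i} x_{j} = \delta_{ij}$ and
  $\sum_{i} x_{i} y_{i} = 1$.

  (2) If left multiplication by a homogeneous element~$u$ of positive
  degree is bijective in large degrees, then it is a parameter.
  Examples are $u = t^{2}$ in $A[t^{2},t^{3}]$, and $u = x+y$ in
  $A[x,y]/(xy)$.

  The bimodule $P_{1}$ is not invertible for these two rings, nor for
  the free algebra with $r \geq 2$, when $A$ is a field. So none of
  them is the non-negative part of a strongly graded ring.
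\end{example}

For the rest of this section we fix a parameter
$\sigma \colon F \to G$, and we put $Q = \sigma\inv P$.

\begin{lemma}
  \label{lem:monic}
  The monic maps form an ample set of \textsc{Fredholm} maps.
\end{lemma}

\begin{proof}
  Let $X$ be the cone of a monic map $\sigma^{\ell} - \lambda$. The
  elements of internal degree at most~$n$ form a subcomplex $X^{(n)}$
  of $A$-modules, of type~$\FP_{\infty}$. The quotient
  $X^{(n)}/X^{(n-1)}$ is the cone of $F_{n}^{\ell} \to G_{n}^{\ell}$,
  which is acyclic for $n \gg 0$. So $X^{(n)} \to X$ is a
  quasi-isomorphism for large~$n$, and monic maps are
  \textsc{Fredholm}.

  Lift $G \to \coker \sigma \to A$ to a homogeneous map
  $\varepsilon \colon G \to P$. Then $\varepsilon(G_{0}) = A$ and
  $\varepsilon\sigma(F) \subseteq P_{>0}$. Let $N$ be a $P$-module
  generated over~$A$ by $\ell$ elements. These define a map
  $P^{\ell} \to N$; let $\pi \colon G^{\ell} \to N$ be its composite
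  with~$\varepsilon^{\ell}$. We have $\pi(G_{0}^{\ell}) = N$, and
  $\pi \sigma^{\ell}$ vanishes on elements of degree~$\leq 0$.

  Write $F^{\ell}$ as a graded direct summand of a graded free
  module~$\tilde F$ with a finite homogeneous basis, and let
  $p \colon \tilde F \to F^{\ell}$ be the projection. For a basis
  element~$e$ of positive degree choose $\lambda(e) \in G_{0}^{\ell}$
  with $\pi \lambda(e) = \pi \sigma^{\ell} p(e)$. For the other basis
  elements put $\lambda(e) = 0$. The resulting map
  $\lambda \colon \tilde F \to G^{\ell}$ is a sum of homogeneous maps
  of negative degree, and $\pi\lambda = \pi\sigma^{\ell} p$.
  Restricting $\lambda$ to~$F^{\ell}$, we find that $\pi$ induces a
  surjection $\coker(\sigma^{\ell} - \lambda) \to N$.
\end{proof}

\begin{lemma}
  \label{lem:novikov}
  The $P$-ring $\widehat Q$ inverts all monic maps, and is
  conservative.
\end{lemma}

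\begin{proof}
  Over~$Q$ we can write
  $\sigma^{\ell} - \lambda = (1 - \eta) \circ \sigma^{\ell}$, where
  $\eta$ is a finite sum of homogeneous endomorphisms of
  $G^{\ell} \otimes Q$ of negative degree. Over~$\widehat Q$ the
  geometric series in~$\eta$ converges, and inverts $1 - \eta$.

  For the second assertion we let $Q$ act on the components of~$P$ of
  large degree. Define
  \[
    E_{k} = \varinjlim_{n_{0}} \prod_{n \geq n_{0}}
    \Hom_{\bZ}(P_{n}, P_{n+k}) \ ,
  \]
  the group of germs at infinity of sequences of additive maps. Under
  composition $E = \bigoplus_{k} E_{k}$ is a graded ring, and left
  multiplication makes it a graded $P$-ring. For a finitely generated
  graded projective module~$U$, the degree~$k$ part of
  $U \otimes_{P} E$ is naturally the group of germs of sequences of
  additive maps $P_{n} \to U_{n+k}$; this is clear for a shifted copy
  of~$P$, and follows in general by additivity. Since $\sigma$ is
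  bijective in large degrees, $E$ inverts~$\sigma$. We obtain a
  homomorphism of graded $P$-rings $Q \to E$.

  Let $N$ be finitely generated with $N \otimes_{P} \widehat Q = 0$.
  By Lemma~\ref{lem:cramer}~(1), $N$ is a quotient of the cokernel of
  a matrix $d \colon P^{a} \to P^{b}$ having a right inverse~$h$
  over~$\widehat Q$. Discarding the components of~$h$ of sufficiently
  negative degree gives a matrix~$h'$ over~$Q$ with
  $d h' = 1 + \eta$, where the entries of~$\eta$ have components of
  negative degree only. This equation involves finitely many
  homogeneous elements. Reading it in~$E$, we find $n_{0}$ such that
  \[
    x = d \big( h'(x) \big) - \eta(x)
    \qquad \text{for all } n \geq n_{0} \text{ and } x \in P_{n}^{b} \ ,
  \]
  with $\eta(x)$ a sum of elements of degree less than~$n$. By
  induction on~$n$, the finitely generated $A$-module
  $\bigoplus_{n < n_{0}} P_{n}^{b}$ maps onto $\coker d$, and hence
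  onto~$N$.
\end{proof}

\section{Finiteness over the degree zero subring}

The two results of this section make up Theorem~\ref{thm:A}.

\begin{theorem}
  \label{thm:graded}
  Let $\sigma$ be a parameter for~$P$, let $Q = \sigma\inv P$, and let
  $C$ be a complex of type~$\FP_{m}$ over~$P$. The following are
  equivalent:
  \begin{enumerate}
  \item The complex $C$ is of type~$\FP_{m}$ over~$A$.
  \item The complex $C \Lotimes_{P} \Omega\inv P$ is $m$-acyclic.
  \item The complex $C \Lotimes_{P} \widehat Q$ is $m$-acyclic.
  \end{enumerate}
  Moreover, $\Omega\inv P$ is the localisation of~$P$ at the monic
  maps, and has the universal property of
  Theorem~\ref{thm:universal}.
\end{theorem}

\begin{proof}
  The monic maps are ample by Lemma~\ref{lem:monic}. The rings
  $\Omega\inv P$ and $\widehat Q$ invert them and are conservative, by
  Lemmas \ref{lem:conservative} and~\ref{lem:novikov}. Now apply
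  Proposition~\ref{prop:devissage} and Theorem~\ref{thm:universal}.
\end{proof}

\begin{theorem}
  \label{thm:converse}
  Let $\Sigma$ be a set of homogeneous maps of finitely generated
  graded projective $P$-modules, and let $Q = \Sigma\inv P$. If
  $\widehat Q$ detects finiteness over~$A$, then $P$ has a parameter.
\end{theorem}

\begin{proof}
  The module $A = P/P_{>0}$ is of type~$\FP_{0}$ over both $P$
  and~$A$, so $A \otimes_{P} \widehat Q = 0$. Thus
  $1 = \sum_{j} x_{j} q_{j}$ with homogeneous $x_{j} \in P_{>0}$ and
  $q_{j} \in \widehat Q$. Taking components of degree~$0$ shows that
  $1 \in P_{>0} \cdot Q$, that is, $A \otimes_{P} Q = 0$. By
  Lemma~\ref{lem:cramer}~(2), $A$ is a graded quotient of
  $\coker \rho$ for a homogeneous map~$\rho$ inverted by~$Q$.

  Since $\widehat Q$ inverts~$\rho$, the complex $X = \cone(\rho)$ is
  of type~$\FP_{\infty}$ over~$A$. It is the direct sum of its
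  homogeneous components. As $H_{0}(X)$ is finitely generated
  over~$A$, the sum~$X'$ of the components of sufficiently large
  degree is $0$-acyclic. Being a summand of~$X$, the complex~$X'$ is
  of type~$\FP_{1}$, so $H_{1}(X')$ is finitely generated over~$A$ as
  well. Hence $\rho$ is bijective in large degrees, and is a
  parameter.
\end{proof}

We do not assert that a parameter is needed for $\Omega\inv P$ alone
to detect finiteness; the exact condition for that is the one in
Theorem~\ref{thm:criterion}. For finitely generated commutative
algebras over a field the two conditions agree, see
Corollary~\ref{cor:dimension}.

\section{Rings with one partition of unity}

A \textit{partition of unity of type $(d,-d)$} in a $\bZ$-graded
ring~$R$ is an equation $1 = \sum_{j} \alpha_{j} \beta_{j}$ with
$\alpha_{j} \in R_{d}$ and $\beta_{j} \in R_{-d}$. A strongly graded
ring has partitions of all types. For the \textsc{Novikov} ring
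$\widehat R$ to detect finiteness, one type is enough.

\begin{proposition}
  \label{prop:partition}
  Let $R$ be a $\bZ$-graded ring with a partition of unity of type
  $(d,-d)$ for some $d \geq 1$. Suppose that $R_{1}, \dots, R_{d-1}$
  are of type~$\FP_{\infty}$ as right modules over $A = R_{0}$ (no
  condition if $d=1$). Then $P = R_{\geq 0}$ satisfies the standing
  assumption of this part, the inclusion
  $\sigma \colon P_{\geq d} \to P$ is a parameter, and
  $\sigma\inv P = R$. In particular, each of $\Omega\inv P$ and
  $\widehat R$ detects finiteness over~$A$.
\end{proposition}

\begin{proof}
  The elements $\alpha_{j}$ and the maps $x \mapsto \beta_{j} x$ form
  a dual basis for the $A$-module~$R_{d}$, and also for the
  $P$-module~$P_{\geq d}$. Multiplication
  $R_{d} \otimes_{A} R_{k} \to R_{d+k}$ is bijective for all~$k$, with
  inverse $z \mapsto \sum_{j} \alpha_{j} \otimes \beta_{j} z$. So
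  $R_{d+k}$ is a summand of a finite sum of copies of~$R_{k}$, which
  gives the standing assumption. It also follows that $\sigma$ is a
  parameter and is inverted by~$R$. Let $Q = \sigma\inv P$, and let
  $f \colon Q \to R$ be the resulting map. As $f$ is injective on~$P$
  we regard $P$ as a subring of~$Q$.

  Let $y_{j} \in Q$ be the coordinates of $(\sigma \otimes Q)\inv(1)$
  with respect to the dual basis. Then
  \[
    \sum_{j} \alpha_{j} y_{j} = 1
    \qquad \text{and} \qquad
    y_{j} x = \beta_{j} x \quad (x \in P_{\geq d}) \ .
  \]
  These equations imply that $f(y_{j}) = \beta_{j}$. They also imply
  that the subring generated by $P$ and the~$y_{j}$ inverts~$\sigma$,
  so that it equals~$Q$. Hence every $q \in Q$ satisfies
  $q P_{n} \subseteq P$ for $n \gg 0$.

  For $J = (j_{1}, \dots, j_{p})$ put
  $\alpha_{J} = \alpha_{j_{1}} \cdots \alpha_{j_{p}} \in P_{pd}$ and
  $y_{J} = y_{j_{p}} \cdots y_{j_{1}}$; then
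  $\sum_{J} \alpha_{J} y_{J} = 1$ for each length~$p$. If $f(q) = 0$
  and $p$ is large, all the $q \alpha_{J}$ lie in $P \cap \ker f = 0$,
  so $q = \sum_{J} q \alpha_{J} y_{J} = 0$. If $x \in R$ and $p$ is
  large, all the $x \alpha_{J}$ lie in~$P$, and
  $x = f \big( \sum_{J} (x\alpha_{J}) y_{J} \big)$. Thus $f$ is
  bijective.
\end{proof}

An example is $R = K \langle \alpha, \beta \rangle / (\alpha\beta - 1)$
with $K$ a field, $\deg \alpha = 1$ and $\deg \beta = -1$. It is not
strongly graded, as $R_{1}$ annihilates the generator of the non-zero
left module $R/R\alpha$.

\subsection*{The strongly graded case}

Let $R$ be strongly $\bZ$-graded and $P = R_{\geq 0}$. We recall the
definitions of \cite[\S9 and \S10]{H}. The set $\Omega_{+}$ consists
of the square matrices~$T$ over~$R$ which are invertible
over~$\widehat R$, and $\Omega_{+}\inv R$ is the localisation of~$R$
at these matrices. The ring $\Omega_{+}\inv P$ is the localisation
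of~$P$ at all maps
\begin{equation}
  \label{eq:mu}
  P^{k} \longrightarrow (R_{\geq -l})^{k} \ , \quad x \mapsto Tx \ ,
\end{equation}
where $T \in \Omega_{+}$ has size~$k$ and entries in~$R_{\geq -l}$.

\begin{corollary}
  For every strongly $\bZ$-graded ring~$R$ there are isomorphisms of
  $P$-rings
  $\Omega\inv P \cong \Omega_{+}\inv P \cong \Omega_{+}\inv R$.
\end{corollary}

\begin{proof}
  The inclusion of bimodules $P \to R_{\geq -1}$ is one of the
  maps~\eqref{eq:mu}. Applying $R_{1} \otimes_{A} -$ turns it into the
  parameter $\sigma \colon P_{\geq 1} \to P$. So a $P$-ring inverting
  the maps~\eqref{eq:mu} inverts~$\sigma$, and is an $R$-ring in a
  unique way by Proposition~\ref{prop:partition}. Since
  $R_{\geq -l} \otimes_{P} R = R_{-l} \otimes_{A} R = R$, the
  map~\eqref{eq:mu} induces the matrix~$T$ over~$R$. Hence
  $\Omega_{+}\inv P$ and $\Omega_{+}\inv R$ have the same universal
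  property.

  The maps~\eqref{eq:mu} are inverted by~$\widehat R$, so they are
  \textsc{Fredholm} by Theorem~\ref{thm:graded}. Conversely, over~$R$
  a monic map is the composite of the isomorphism $\sigma^{\ell}$ with
  a matrix $1 - \eta \in \Omega_{+}$, as in the proof of
  Lemma~\ref{lem:novikov}. So $\Omega_{+}\inv P$ inverts the monic
  maps, and equals $\Omega\inv P$ by Theorem~\ref{thm:graded}.
\end{proof}

Together with Lemma~\ref{lem:FP}~(5), this shows that the theorem
quoted in the introduction is contained in Theorem~\ref{thm:graded}.

\part{Gradings by $\bZ^{n}$ and by other groups}

\section{Finiteness over strongly $\bZ^{n}$-graded rings}
\label{sec:rank}

Let $R$ be a strongly $\bZ^{n}$-graded ring and $A = R_{0}$. For a
subset $Z \subseteq \bZ^{n}$ write $R_{Z} = \bigoplus_{g \in Z} R_{g}$.
Each $R_{g}$ is an invertible $A$-bimodule, and multiplication
$R_{g} \otimes_{A} R_{h} \to R_{g+h}$ is bijective \cite{Dade}. We fix
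a submonoid $M \subseteq \bZ^{n}$ and put $P = R_{M}$.

\subsection*{The rings associated with a direction}

Let $v \in M$ be non-zero. The ring $B_{v} = R_{\bN v}$ is the
non-negative part of the strongly $\bZ$-graded ring $R_{\bZ v}$, so
Proposition~\ref{prop:partition} applies to it. We denote its set of
\textsc{Fredholm} maps (relative to~$A$) by~$\Omega_{v}$, and write
$\widehat B_{v}$ for the \textsc{Novikov} ring of~$R_{\bZ v}$.

\begin{definition}
  We let $L_{v}$ be the localisation of~$P$ at the maps
  $\tau \otimes_{B_{v}} P$ with $\tau \in \Omega_{v}$. We let
  $\widehat P_{v}$ be the ring of formal sums $\sum_{g} r_{g}$, with
  $r_{g} \in R_{g}$, whose support lies in a finite union of
  half-lines $g - \bN v$ with $g \in M$.
\end{definition}

The ring $\widehat P_{v}$ contains both $P$ and~$\widehat B_{v}$. For
$P = A[x,y]$ and $v = (1,0)$ it is $A(\!(x\inv)\!)[y]$.

\begin{lemma}
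  \label{lem:direction}
  Let $v \in M$ be non-zero, and write $B = B_{v}$.
  \begin{enumerate}
  \item The ring $P$ is flat as a left and as a right $B$-module.
  \item If $Y$ is an $\Omega_{v}$-local left $B$-module, then so is
    $P \otimes_{B} Y$.
  \item Multiplication
    $P \otimes_{B} \widehat B_{v} \to \widehat P_{v}$ is bijective.
    Hence every complex~$C$ of $P$-modules satisfies
    $C \Lotimes_{P} \widehat P_{v} \simeq
    C \Lotimes_{B} \widehat B_{v}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A coset of~$\bZ v$ meets $M$ in a half-line $g + \bN v$, in a full
  line $g + \bZ v$, or not at all. So $P$ is a direct sum of
  $B$-bimodules of the forms $W_{g} = R_{g + \bN v}$ and
  $R_{g + \bZ v} = \bigcup_{k \geq 0} W_{g - kv}$. We have
  $W_{g} \cong R_{g} \otimes_{A} B$ as right $B$-modules, and
  $W_{g} \cong B \otimes_{A} R_{g}$ as left $B$-modules. Thus $W_{g}$
  is finitely generated projective on either side, which gives~(1).

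  Let $\tau \in \Omega_{v}$. Then $\tau \otimes_{B} W_{g}$ is a map of
  finitely generated projective $B$-modules. As a complex of
  $A$-modules its cone is $\cone(\tau) \otimes_{A} R_{g}$, which is of
  type~$\FP_{\infty}$ because $R_{g}$ is invertible. Hence
  $\tau \otimes_{B} W_{g} \in \Omega_{v}$, and so
  $W_{g} \otimes_{B} Y$ is local whenever $Y$ is. Passing to filtered
  colimits and direct sums proves~(2).

  Finally, multiplication identifies
  $W_{g} \otimes_{B} \widehat B_{v} = R_{g} \otimes_{A} \widehat B_{v}$
  with the part of~$\widehat P_{v}$ supported on $g + \bZ v$. The
  inverse is $z \mapsto \sum_{j} \alpha_{j} \otimes \beta_{j} z$,
  where $1 = \sum_{j} \alpha_{j} \beta_{j}$ with $\alpha_{j} \in R_{g}$
  and $\beta_{j} \in R_{-g}$. This part depends only on the coset
  of~$g$, so the same holds with $R_{g + \bZ v}$ in place of~$W_{g}$.
  Summing over the cosets gives the first assertion of~(3). The second
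  follows since projective $P$-modules are flat over~$B$.
\end{proof}

\subsection*{Reduction to an orthant}

From now on let $v_{1}, \dots, v_{r} \in M$ be non-zero, and suppose
that $M$ is a finite union of translates of
$\bN v_{1} + \dots + \bN v_{r}$. Define
$\varphi \colon \bZ^{r} \to \bZ^{n}$ by $\varphi(e_{i}) = v_{i}$, where
the $e_{i}$ are the unit vectors. With central indeterminates
$x_{1}, \dots, x_{r}$ form the strongly $\bZ^{r}$-graded ring
\[
  R' = \bigoplus_{a \in \bZ^{r}} R_{\varphi(a)} \, x^{a} \ ,
  \qquad \text{and put} \quad P' = R'_{\bN^{r}} \ .
\]
Setting $x_{i} = 1$ defines a ring homomorphism $P' \to P$. It
identifies $R'_{0}$ with~$A$, and $R'_{\bN e_{i}}$ with~$B_{v_{i}}$.

\begin{lemma}
  \label{lem:orthant}
  The $P'$-module $P$ is of type~$\FP_{\infty}$.
\end{lemma}

\begin{proof}
  Grade $\Lambda = \bZ[x_{1}, \dots, x_{r}]$ by $\deg x_{i} = v_{i}$.
  The monoid ring $\bZ[M]$ is a finitely generated $\bZ^{n}$-graded
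  $\Lambda$-module. As $\Lambda$ is noetherian, $\bZ[M]$ has a
  resolution by finitely generated graded free modules.

  For a graded $\Lambda$-module~$U$ let
  $U^{\sharp} = \bigoplus_{g} U_{g} \otimes_{\bZ} R_{g}$. This is a
  $P'$-module via $(u \otimes y)(z x^{a}) = u x^{a} \otimes yz$, and
  $\bZ[M]^{\sharp} = P$. If $U$ is free on one generator of
  degree~$g$, then $U^{\sharp} \cong R_{g} \otimes_{A} P'$ is finitely
  generated projective. In each degree $g \in \bZ^{n}$ the augmented
  resolution is an exact, bounded below complex of free abelian
  groups, hence is contractible. So it stays exact on
  applying~$\sharp$.
\end{proof}

\begin{theorem}
  \label{thm:rank}
  Let $R$, $M$, $P$ and $v_{1}, \dots, v_{r}$ be as above, and let $C$
  be a complex of type~$\FP_{m}$ over~$P$. The following are
  equivalent:
  \begin{enumerate}
  \item The complex $C$ is of type~$\FP_{m}$ over~$A$.
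  \item The complexes $C \Lotimes_{P} L_{v_{i}}$, $1 \leq i \leq r$,
    are $m$-acyclic.
  \item The complexes $C \Lotimes_{P} \widehat P_{v_{i}}$,
    $1 \leq i \leq r$, are $m$-acyclic.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) \impl~(2): We may assume that $C$ consists of projective
  $P$-modules. Fix $v = v_{i}$ and write $B = B_{v}$; the modules
  of~$C$ are flat over~$B$. Proposition~\ref{prop:devissage}~(1),
  which needs no finiteness over~$B$, shows that
  $C \otimes_{B} \Omega_{v}\inv B$ is $m$-acyclic. By
  Lemma~\ref{lem:FP}~(4), so is $C \otimes_{B} Y$ for every
  $\Omega_{v}$-local module~$Y$.

  Let $\mathcal{Y}$ be the class of left $P$-modules which are
  $\Omega_{v}$-local over~$B$. For $Y \in \mathcal{Y}$ consider the
  exact sequence of left $P$-modules
  \[
    0 \longrightarrow Y' \longrightarrow P \otimes_{B} Y
    \longrightarrow Y \longrightarrow 0 \ .
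  \]
  The middle term is in~$\mathcal{Y}$ by
  Lemma~\ref{lem:direction}~(2), and hence so is the kernel~$Y'$.
  Tensoring with~$C$ gives exact sequences
  \[
    H_{j}(C \otimes_{B} Y) \longrightarrow H_{j}(C \otimes_{P} Y)
    \longrightarrow H_{j-1}(C \otimes_{P} Y') \ ,
  \]
  whose first term is zero for $j \leq m$. Since $C$ is bounded below,
  induction on~$j$ shows that $H_{j}(C \otimes_{P} Y) = 0$ for all
  $j \leq m$ and all $Y \in \mathcal{Y}$. Now take $Y = L_{v}$.

  (2) \impl~(3): The ring $\widehat B_{v}$ inverts~$\Omega_{v}$ by
  Proposition~\ref{prop:partition}. Hence $P \to \widehat P_{v}$
  factors through~$L_{v}$, and Lemma~\ref{lem:FP}~(4) applies.

  (3) \impl~(1): By Lemma~\ref{lem:direction}~(3), the hypothesis says
  that
  \begin{equation}
    \label{eq:restricted}
    C \Lotimes_{B_{v_{i}}} \widehat B_{v_{i}}
    \text{ is $m$-acyclic for } 1 \leq i \leq r \ .
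  \end{equation}
  This depends only on the restrictions of~$C$ to the
  rings~$B_{v_{i}}$. By Lemma~\ref{lem:orthant} and
  Lemma~\ref{lem:FP}~(3), $C$ is of type~$\FP_{m}$ over~$P'$.
  Replacing $R$ by~$R'$ and $P$ by~$P'$, we may therefore assume that
  $M = \bN^{r}$ and $v_{i} = e_{i}$.

  Let $M_{i} = \bN e_{1} + \dots + \bN e_{i}$ and
  $P^{(i)} = R_{M_{i}}$, so that $P^{(r)} = P$ and $P^{(0)} = A$.
  Suppose that $C$ is of type~$\FP_{m}$ over~$P^{(i)}$ for some
  $i \geq 1$. The ring $Q = R_{M_{i-1} + \bZ e_{i}}$ is strongly
  $\bZ$-graded by the $i$th coordinate, with
  $Q_{\geq 0} = P^{(i)}$ and $Q_{0} = P^{(i-1)}$. By
  \eqref{eq:restricted} and Lemma~\ref{lem:direction}~(3), applied to
  the monoid~$M_{i}$, the derived tensor product of~$C$ over~$P^{(i)}$
  with the ring $\widehat{P^{(i)}}_{e_{i}}$ is $m$-acyclic. This ring
  is a $P^{(i)}$-subring of~$\widehat Q$, so
  $C \Lotimes_{P^{(i)}} \widehat Q$ is $m$-acyclic too. By
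  Proposition~\ref{prop:partition}, $C$ is of type~$\FP_{m}$
  over~$P^{(i-1)}$. After $r$ steps we reach~$A$.
\end{proof}

For $M = \bN^{n}$ we can use the $n$ vectors $e_{1}, \dots, e_{n}$.
For $M = \bZ^{n}$ we can use these together with
$-(e_{1} + \dots + e_{n})$. To complete the proof of
Theorem~\ref{thm:B} it remains to show that the resulting numbers
cannot be lowered.

\section{How many localisations are needed?}

Lower bounds come from commutative rings, by way of \textsc{Krull}'s
height theorem.

\begin{proposition}
  \label{prop:height}
  Let $A \subseteq P$ be commutative noetherian rings, and let $\fm$
  be a maximal ideal of~$P$ with $P/\fm$ finitely generated as an
  $A$-module. Suppose that the family
  $\Sigma_{1}\inv P, \dots, \Sigma_{s}\inv P$ detects finite
  domination. Then $\fm$ contains a prime ideal~$\fq$ of height at
  most~$s$ such that $P/\fq$ is finitely generated as an $A$-module.
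\end{proposition}

\begin{proof}
  Over the noetherian ring~$A$, a bounded complex is of
  type~$\FP_{\infty}$ if and only if its homology is finitely
  generated. This applies to the \textsc{Koszul} complex on a finite
  generating set of~$\fm$, which therefore becomes contractible over
  each $\Sigma_{i}\inv P$. It does not become contractible
  over~$P/\fm$. So for each~$i$ there is $\tau_{i} \in \Sigma_{i}$
  which is not inverted by~$P/\fm$. Put
  \[
    X = \cone(\tau_{1}) \otimes_{P} \cdots \otimes_{P}
    \cone(\tau_{s}) \ .
  \]
  The complex $X \otimes_{P} \Sigma_{i}\inv P$ is the tensor product
  of a bounded complex of projective $P$-modules with the acyclic
  complex $\cone(\tau_{i}) \otimes_{P} \Sigma_{i}\inv P$. So it is
  acyclic, and thus contractible, for every~$i$. By hypothesis
  $H = H_{*}(X)$ is finitely generated over~$A$. The same is then true
  of $P/\mathrm{ann}(H)$, which embeds into a finite power of~$H$.

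  Over the local ring~$P_{\fm}$ the map $\tau_{i}$ is given by a
  matrix. Let $f_{i}$ be its determinant if the matrix is square, and
  let $f_{i} = 0$ otherwise; then $f_{i} \in \fm P_{\fm}$. Let
  $\fq \subseteq \fm$ correspond to a prime ideal of~$P_{\fm}$ minimal
  over $(f_{1}, \dots, f_{s})$. It has height at most~$s$. No
  $\tau_{i}$ is invertible over the residue field of~$\fq$, so by the
  \textsc{K\"unneth} formula $X$ is not acyclic over that field. Hence
  $H_{\fq} \neq 0$, and $P/\fq$ is a quotient of $P/\mathrm{ann}(H)$.
\end{proof}

\begin{corollary}
  \label{cor:dimension}
  Let $P$ be a finitely generated commutative algebra over a
  field~$K$. A family of localisations detecting finite domination
  over~$K$ has at least $\dim P$ members; for
  $P = K[x_{1}, \dots, x_{n}]$ it has at least~$n$. If $P$ is
  $\bN$-graded with $P_{0} = K$, the following are equivalent:
  \begin{enumerate}
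  \item The ring $P$ has a parameter.
  \item A single localisation detects finite domination over~$K$.
  \item The \textsc{Krull} dimension of~$P$ is at most~$1$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Apply Proposition~\ref{prop:height} to a maximal ideal~$\fm$ of
  height $\dim P$. The domain $P/\fq$ is finite-dimensional, so
  $\fq = \fm$ and $s \geq \dim P$. This proves the first assertion and
  (2) \impl~(3), while (1) \impl~(2) is Theorem~\ref{thm:graded}.

  If $\dim P = 0$, then $0 \to P$ is a parameter. If $\dim P = 1$,
  there is a homogeneous element~$u$ of positive degree with $P/uP$
  finite-dimensional. The annihilator of~$u$ is a finitely generated
  $P/uP$-module, so is finite-dimensional too. Hence multiplication
  by~$u$ is a parameter.
\end{proof}

\begin{example}
  \label{ex:dedekind}
  \textit{For every $n \geq 1$ there is a strongly $\bZ^{n}$-graded
    ring~$R$ such that no family of at most~$n$ localisations of~$R$
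    detects finite domination over~$R_{0}$.} Let $A$ be the coordinate
  ring of a complex elliptic curve with one point removed. It is a
  \textsc{Dedekind} domain whose class group is the group of points of
  the curve, so it has an ideal~$J$ of infinite order in the class
  group. The ring
  \[
    R = \bigoplus_{g \in \bZ^{n}} J^{g_{1}} \, x^{g}
  \]
  is strongly graded, and is a finitely generated $\bC$-algebra and a
  domain of dimension $n+1$. All its maximal ideals have height $n+1$
  and residue field~$\bC$.

  If at most $n$ localisations detected finite domination,
  Proposition~\ref{prop:height} would provide a non-maximal
  prime~$\fq$ with $D = R/\fq$ a finitely generated $A$-module. The
  domain~$D$ is not a field, so $A \to D$ is injective, and $D$ is a
  projective $A$-module of some rank $e \geq 1$. The isomorphism
  $R_{e_{1}} \otimes_{A} R \cong R$ of $R$-modules induces
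  $J \otimes_{A} D \cong D$. Taking $e$th exterior powers over~$A$
  shows that $J^{e}$ is principal, a contradiction.
\end{example}

Theorem~\ref{thm:B} is now proved.

\section{Crossed products}

For a \textsc{Laurent} polynomial ring $A[t,t\inv]$, one localisation
detects finite domination \cite[Proposition~13.9]{Ranicki}. By
Example~\ref{ex:dedekind} this does not extend to strongly
$\bZ$-graded rings. It does extend to \textit{crossed products}, that
is, to group-graded rings with a unit in every component, and we can
say exactly for which groups.

\begin{theorem}
  For a finitely generated group~$G$ the following are equivalent:
  \begin{enumerate}
  \item The group $G$ is virtually free.
  \item For every $G$-graded crossed product~$R$, with identity
    component~$A$, the ring $\Omega\inv R$ detects finiteness
    over~$A$.
  \item Some localisation of the group ring $\bQ G$ detects finiteness
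    over~$\bQ$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) \impl~(2): We check that $\Omega$ is ample. Let $H \leq G$ be
  free of finite index, with basis $h_{1}, \dots, h_{k}$. Choose units
  $u_{i} \in R_{h_{i}}$, and put $\theta_{i}(c) = u_{i}\inv c u_{i}$
  for $c \in A$. Since $H$ is free, $R_{H}$ is the skew group ring
  defined by the~$\theta_{i}$. An $R_{H}$-module is therefore an
  $A$-module equipped with a $\theta_{i}$-semilinear bijection for
  each~$i$, namely the action of~$u_{i}$.

  Let $N$ be an $R$-module with an $A$-linear surjection
  $p \colon E = A^{\ell} \to N$. Fix~$i$. Lift the actions of $u_{i}$
  and~$u_{i}\inv$ on~$N$ to self-maps $a$ and~$b$ of~$E$ which are
  $\theta_{i}$-semilinear and $\theta_{i}\inv$-semilinear,
  respectively. Let $\phi \colon E \to E$ apply $\theta_{i}$ to each
  coordinate. As in \textsc{Whitehead}'s lemma, define a self-map of
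  $X = E \oplus E$ by
  \[
    T_{i}(x,y) = \big( a(z) - \phi(y),\ \phi(z) \big) \ ,
    \qquad \text{where } z = x + b\phi(y) \ .
  \]
  It is $\theta_{i}$-semilinear and bijective. Since $pab = p$, the
  first coordinate of $T_{i}(x,y)$ is mapped by~$p$ to $p(x) u_{i}$.
  So the~$T_{i}$ make $X$ an $R_{H}$-module, and
  $(p,0) \colon X \to N$ is an $R_{H}$-linear surjection.

  The augmentation ideal of~$\bZ H$ is free of rank~$k$, so there is a
  $\bZ$-split exact sequence
  $0 \to (\bZ H)^{k} \to \bZ H \to \bZ \to 0$. Tensor it over~$\bZ$
  with~$X$, letting $y \in R_{h}$ act by
  $(w \otimes x) y = wh \otimes xy$. The map
  $X \otimes_{A} R_{H} \to \bZ H \otimes_{\bZ} X$ sending
  $x \otimes y$ to $h \otimes xy$, for $y \in R_{h}$, is an
  isomorphism. Hence $X$ is the cokernel of an injective map of
  finitely generated free $R_{H}$-modules. As $R$ is a free left
  $R_{H}$-module, $X \otimes_{R_{H}} R$ is the cokernel of an
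  injective map~$\tau$ of finitely generated free $R$-modules. This
  cokernel is finitely generated free over~$A$, since $H$ has finite
  index, and it maps onto~$N$. So $\tau$ is a \textsc{Fredholm} map as
  required, and Theorem~\ref{thm:criterion} applies.

  (2) \impl~(3) is trivial.

  (3) \impl~(1): We may assume that $G$ is infinite. By
  Theorem~\ref{thm:criterion} the trivial module~$\bQ$ is a quotient
  of $N = \coker \tau$ for some \textsc{Fredholm} map~$\tau$. Both $N$
  and $\ker \tau$ are finite-dimensional. A projective $\bQ G$-module
  has no non-zero finite-dimensional submodule, so $\tau$ is
  injective. Thus $N$ has projective dimension at most~$1$, and so
  does $N \otimes_{\bQ} N^{*}$ with the diagonal action. As
  $N \neq 0$, the trace exhibits $\bQ$ as a direct summand of
  $N \otimes_{\bQ} N^{*}$. Hence $G$ has rational cohomological
  dimension at most~$1$. By a theorem of
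  \textsc{Dunwoody}~\cite{Dunwoody}, such a group is the fundamental
  group of a graph of finite groups. A finitely generated group of
  this kind is virtually free~\cite{KPS}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} P.~Ara and M.~Brustenga, \textit{Module theory over
    Leavitt path algebras and $K$-theory}, J. Pure Appl. Algebra
  \textbf{214} (2010), 1131--1151.

\bibitem{AGP} P.~Ara, K.~R. Goodearl and E.~Pardo, \textit{$K_{0}$ of
    purely infinite simple regular rings}, $K$-Theory \textbf{26}
  (2002), 69--100.

\bibitem{BE} R.~Bieri and B.~Eckmann, \textit{Finiteness properties of
    duality groups}, Comment. Math. Helv. \textbf{49} (1974), 74--83.

\bibitem{BS} M.~V. Bondarko and V.~A. Sosnilo, \textit{Non-commutative
    localizations of additive categories and weight structures;
    applications to birational motives}, arXiv:1304.6059.

\bibitem{Brown} K.~S. Brown, \textit{Homological criteria for
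    finiteness}, Comment. Math. Helv. \textbf{50} (1975), 129--135.

\bibitem{Dade} E.~C. Dade, \textit{Group-graded rings and modules},
  Math. Z. \textbf{174} (1980), 241--262.

\bibitem{Dunwoody} M.~J. Dunwoody, \textit{Accessibility and groups of
    cohomological dimension one}, Proc. London Math. Soc. (3)
  \textbf{38} (1979), 193--215.

\bibitem{Fisher} S.~P. Fisher, \textit{Novikov cohomology, finite
    domination, and cohomological dimension}, arXiv:2510.14796.

\bibitem{HK} J.~A. Hillman and D.~H. Kochloukova, \textit{Finiteness
    conditions and $PD_{r}$-group covers of $PD_{n}$-complexes}, Math.
  Z. \textbf{256} (2007), 45--56.

\bibitem{H} T.~H\"uttemann, \textit{Non-commutative localisation and
    finite domination over strongly $\bZ$-graded rings},
  arXiv:1809.07118.

\bibitem{HQ1} T.~H\"uttemann and D.~Quinn, \textit{Finite domination
    and Novikov rings. Iterative approach}, Glasgow Math. J.
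  \textbf{55} (2013), 145--160.

\bibitem{HQ2} T.~H\"uttemann and D.~Quinn, \textit{Finite domination
    and Novikov rings. Laurent polynomial rings in several variables},
  arXiv:1410.4352.

\bibitem{HS1} T.~H\"uttemann and L.~Steers, \textit{Finite domination
    and Novikov homology over strongly $\bZ$-graded rings},
  arXiv:1602.02573.

\bibitem{HS2} T.~H\"uttemann and L.~Steers, \textit{Finite domination
    and Novikov homology over strongly $\bZ^{2}$-graded rings},
  arXiv:2207.14629.

\bibitem{Illusie} L.~Illusie, \textit{G\'en\'eralit\'es sur les
    conditions de finitude dans les cat\'egories d\'eriv\'ees},
  Expos\'e~I in SGA~6, Lecture Notes in Math. 225, Springer, 1971.

\bibitem{KPS} A.~Karrass, A.~Pietrowski and D.~Solitar, \textit{Finite
    and infinite cyclic extensions of free groups}, J. Austral. Math.
  Soc. \textbf{16} (1973), 458--466.

\bibitem{NR} A.~Neeman and A.~Ranicki, \textit{Noncommutative
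    localisation in algebraic $K$-theory~I}, Geom. Topol. \textbf{8}
  (2004), 1385--1425.

\bibitem{Ranicki} A.~Ranicki, \textit{High-dimensional knot theory},
  Springer Monographs in Mathematics, Springer, 1998.

\bibitem{Schofield} A.~H. Schofield, \textit{Representations of rings
    over skew fields}, London Math. Soc. Lecture Note Series 92,
  Cambridge University Press, 1985.

\bibitem{Schuetz} D.~Sch\"utz, \textit{Finite domination, Novikov
    homology and nonsingular closed $1$-forms}, Math. Z. \textbf{252}
  (2006), 623--654.

\end{thebibliography}

\end{document}
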